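\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\DiffQ}{\operatorname{Diff}^{3,\alpha}_Q}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Generic finiteness of CMC radial graphs]{Generic finiteness of constant mean curvature\\ radial graphs}
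\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J93, 53A10, 49Q05}
\keywords{Radial graphs, CMC hypersurfaces, free boundary, generic finiteness}

\begin{abstract}
We consider radial graphs of a given constant mean curvature over a domain $D\subset\mathbb S^{N-1}$, orthogonal to the boundary of the cone over $D$. For $3\le N\le 8$ we prove that, for an open and dense set of smooth domains, there are only finitely many such graphs and all of them are nondegenerate. No bound on the solutions and no condition on the spectrum of $D$ is assumed. The main step is to show that the graphs cannot collapse into the vertex of a generic cone. In every dimension, we also remove the spectral hypothesis from the generic nondegeneracy theorem of Iacopetti and Pacella.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$, put $n:=N-1$, and let $D\subsetneq\Sn$ be a smooth domain spanning the cone $\Sigma_D:=\{rp;\ r>0,\ p\in D\}$. Fix $H>0$. For $\varphi\in C^2(\overline D)$, the radial graph
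$$\Gamma_\varphi:=\{e^{\varphi(p)}p;\ p\in\overline D\}$$
has constant mean curvature (CMC) $H$ and is orthogonal to $\partial\Sigma_D$ exactly when
\begin{equation}\label{eq:P}
\begin{cases}
-\divg\left(\dfrac{\nabla\varphi}{W}\right)+\dfrac nW-nHe^\varphi=0&\text{in }D,\\[1.2ex]
\partial_\mu\varphi=0&\text{on }\partial D,
\end{cases}
\end{equation}
where $W:=\sqrt{1+|\nabla\varphi|^2}$ and $\mu$ is the outward normal. A solution is \emph{nondegenerate} if the linearized problem has only the zero solution.

The constant $-\log H$ always solves \eqref{eq:P}, and its graph is the spherical cap $\partial B_{1/H}\cap\overline{\Sigma_D}$. In convex cones, CMC hypersurfaces orthogonal to the boundary are spherical \cite{CP,PT}. In suitable nonconvex cones there are others \cite{IPW}. One is thus led to ask how many solutions \eqref{eq:P} has for a typical $D$.

The closest result is due to Iacopetti and Pacella \cite{IP}. Fix $\alpha\in(0,1)$, a proper open set $Q\subset\Sn$ and a $C^{3,\alpha}$ domain $D_0\Subset Q$. Let $\DiffQ$ be the space of $C^{3,\alpha}$ diffeomorphisms of $\Sn$ which fix every point outside $Q$. Let $\mathscr A$ be the open set of those $h\in\DiffQ$ for which $n$ is not a Neumann eigenvalue of $h(D_0)$. Assuming $\mathrm{id}\in\mathscr A$, \cite[Theorem 1.1]{IP} states that, for $h$ in a residual subset of $\mathscr A$, all solutions over $h(D_0)$ are nondegenerate, and each ball of $C^{2,\alpha}$ contains finitely many of them.

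This leaves open whether the total number of solutions is finite. The obstacle is that \eqref{eq:P} has no a priori estimates in general. If $D$ is a hemisphere, every half sphere of radius $1/H$ centered at a point $a\in\partial\Sigma_D$ with $|a|<1/H$ is a radial graph. As $|a|\to1/H$ these graphs run into the vertex, and $\min\varphi\to-\infty$. Our main result shows that such behavior is exceptional.

For $k\in\{3,4,\dots,\infty\}$ let $\mathscr D^k$ be the space of proper $C^k$ domains of $\Sn$. The domains near $D$ are the images of $D$ under diffeomorphisms $C^k$-close to the identity.

\begin{theorem}\label{thm:main}
Let $3\le N\le8$, $H>0$ and $k\in\{3,4,\dots,\infty\}$. There is an open and dense set $\mathscr O\subset\mathscr D^k$ such that, for every $D\in\mathscr O$, problem \eqref{eq:P} has only finitely many solutions, and all of them are nondegenerate. Moreover, the number of solutions is locally constant on $\mathscr O$, and for each $\alpha\in(0,1)$ their $C^{2,\alpha}$ norms are locally uniformly bounded on $\mathscr O$.
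\end{theorem}

The hemisphere shows that the conclusion fails for some domains. In all dimensions we have the following complement, whose proof is short.

\begin{theorem}\label{thm:all}
Let $N\ge3$, $H>0$, and let $D_0\Subset Q$ be any $C^{3,\alpha}$ domain. Then $\mathscr A$ is dense in $\DiffQ$, and the set of $h$ for which all solutions of \eqref{eq:P} over $h(D_0)$ are nondegenerate is residual in the whole of $\DiffQ$.
\end{theorem}

We do not know whether Theorem \ref{thm:main} holds for $N\ge9$. The dimension is used only in Lemma \ref{lem:reg}, to show that limits of radial graphs are smooth away from the vertex. Also, density is obtained through real analytic domains, so in $\DiffQ$ our finiteness result applies to the closure of the smooth domains (Remark \ref{rem:holder}).

Let us describe the proof of Theorem \ref{thm:main}. Solutions are bounded above, and away from the vertex their graphs converge smoothly, although the limit need not be a graph. If $\min\varphi\to-\infty$, the limit has conical ends at the vertex, and rescaling produces a minimal hypersurface at a smaller scale. We call these limits \emph{levels}, as in the breaking of trajectories in Morse theory. If one of the conical ends has an unstable link, the first level is overdetermined. If all the links are stable, the second level is overdetermined, because dilations act on it. A round sphere through the vertex is an exception, since it does not feel $\partial D$; in that case a balancing condition overdetermines the second level. A transversality argument then shows that none of these configurations occurs for generic $D$.

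Several ideas come from earlier work. The use of a negative Fredholm index to exclude conical singularities is due to Carlotto, Li and Wang \cite{CLW}, who build on \cite{LW,White}. For generic nondegeneracy of free boundary minimal hypersurfaces see \cite{ACS}. These papers perturb the ambient metric, whereas here only $\partial D$ moves. Our transversality argument starts from the transport equation on the boundary found in \cite[Section 7]{IP}, and the first two cases in the proof of Proposition \ref{prop:trans} follow that paper. The third case, which treats ends at the vertex, requires a different argument.

Section 2 fixes the setting, and Section 3 deals with compactness away from the vertex. Sections 4 and 5 contain the Fredholm theory and the transversality, which are combined in Section 6. In Section 7 we obtain the lower bound for generic domains, and in Section 8 we prove the two theorems. Two variation formulas are checked in the Appendix.

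\subsection*{Notation and conventions}
\begin{itemize}[leftmargin=2em]
\item We write $r=|x|$, $t=\log r$ and $\pi(x)=x/|x|$. Through $(t,\pi)$ we identify $\overline{\Sigma_D}\setminus\{0\}$ with $\R\times\overline D$. The product metric $r^{-2}|dx|^2$ is called \emph{cylindrical}.
\item The \emph{wall} is $\partial\Sigma_D\setminus\{0\}$, and $\mu$ is its outward unit normal.
\item For a hypersurface $\Gamma$ with unit normal $\nu$ we set $A(X,Y)=\langle D_X\nu,Y\rangle$, $u=\langle x,\nu\rangle$ and $x^\top=x-u\nu$. The mean curvature is $\frac1n\tr A$.
\item If $\Gamma$ is orthogonal to the wall, then $\mu$ is its conormal and $x^\top$ is tangent to $\partial\Gamma$.
\end{itemize}

\section{Functional setting and preliminary results}

Let $\Gamma$ have constant mean curvature $\kappa$ and be orthogonal to the wall. Set
$$Lv:=\Delta v+|A|^2v\quad\text{on }\Gamma,\qquad Bv:=\partial_\mu v-\langle D_\nu\mu,\nu\rangle v\quad\text{on }\partial\Gamma.$$
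A \emph{Jacobi field} is a solution of $Lv=0$, $Bv=0$. A compact $\Gamma$ is nondegenerate if it has no nonzero Jacobi field. For $\Gamma_\varphi$ this agrees with the previous definition, since a variation $z$ of $\varphi$ has normal velocity $uz$. We recall the identities
\begin{equation}\label{eq:u}
\Delta\frac{r^2}2=n(1-\kappa u),\qquad Lu=n\kappa,\qquad Bu=0.
\end{equation}

A \emph{link} is a compact, connected, two-sided, embedded minimal hypersurface $\gamma\subset\overline D$ which meets $\partial D$ orthogonally along $\partial\gamma=\gamma\cap\partial D$. It is \emph{closed} if $\partial\gamma=\emptyset$. Its Jacobi operator is $J=-\Delta_\gamma-|A_\gamma|^2-(n-1)$, with the boundary condition $Bv=0$. We denote by $\ind\gamma$ and $\nul\gamma$ the numbers of negative and zero eigenvalues. The link is \emph{stable} if $\ind\gamma=0$, and \emph{strictly stable} if also $\nul\gamma=0$.

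Testing with a constant shows that closed links are unstable. An equator has index $1$ and nullity $n$. Since linear functions have mean zero on a closed link,
\begin{equation}\label{eq:equator}
\text{a closed link contained in a closed hemisphere is the equator bounding it.}
\end{equation}

We now describe our perturbations. Let $Y_1,Y_2,\dots$ span the polynomial vector fields tangent to $\Sn$, normalized so that $|Y_i|\le1$ on the ball of radius $2$ in $\mathbb C^N$. Let $\mathscr P$ be a small open ball about $0$ in $\ell^1$. Given an analytic domain $D_0$ and $s\in\mathscr P$, put
$$h_s(p):=\pi\Big(p+\sum_is_iY_i(p)\Big),\qquad D_s:=h_s(D_0).$$
The maps $h_s$ are analytic diffeomorphisms and depend smoothly on $s$ in every $C^k$ norm. Polynomial fields are dense in $C^1$. Hence, at every $s$, the normal velocities of $\partial D_s$ in the coordinate directions span a dense subspace of $C^1(\partial D_s)$.

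\begin{lemma}\label{lem:spec}
The condition that $n$ is not a Neumann eigenvalue holds on an open dense subset of $\mathscr P$, and on an open dense subset of $\DiffQ$.
\end{lemma}

\begin{proof}
The multiplicity of $n$ is upper semicontinuous, which gives openness. Suppose it is positive on an open set of parameters. Choose a point of this set where it is smallest, and let $D$ be the corresponding domain. Near this point the multiplicity is constant, so all eigenvalues close to $n$ are equal to $n$.

By Hadamard's formula (see \cite{Henry}), under a deformation with normal velocity $\xi$ the derivatives of these eigenvalues are the eigenvalues of the quadratic form
$$w\longmapsto\int_{\partial D}(|\nabla w|^2-nw^2)\,\xi$$
on the eigenspace. This form therefore vanishes. In both settings the admissible $\xi$ span a dense subspace of $C^0(\partial D)$, so an eigenfunction satisfies $|\nabla w|^2=nw^2$ on $\partial D$. At a maximum point of $w^2|_{\partial D}$ we have $\nabla w=0$, and hence $w=0$. Thus $w$ has zero Cauchy data on $\partial D$. Its extension by zero is an eigenfunction on $\Sn$ which vanishes on an open set, a contradiction.
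\end{proof}

\section{Compactness away from the vertex}

Let $M$ be a Riemannian $N$-manifold, possibly with boundary, and let $P$ denote the perimeter in its interior. A set $E$ is a \emph{$\Lambda$-minimizer} if
$$P(E;O)\le P(F;O)+\Lambda|E\triangle F|\qquad\text{whenever }E\triangle F\Subset O\Subset M,$$
where the open set $O$ may meet $\partial M$. We write $\partial E$ for the closure of the boundary of $E$ in the interior of $M$. By the divergence theorem, $E$ is a $\Lambda$-minimizer if its outer normal extends to a unit field $X$ which is tangent to $\partial M$ and satisfies $|\divg X|\le\Lambda$.

\begin{lemma}\label{lem:reg}
Let $N\le8$, and consider metrics on $M$ converging in $C^2_{\rm loc}$. Let $T_j\to T$ in $C^1_{\rm loc}$, where $T_j$ and $T$ are nowhere vanishing fields tangent to $\partial M$. Let $E_j$ be $\Lambda$-minimizers for these metrics, with $C^2$ boundaries and $\langle\nu_j,T_j\rangle\ge0$. Then a subsequence converges to a $\Lambda$-minimizer $E$ with $\langle\nu,T\rangle\ge0$. The set $\partial E$ is a hypersurface orthogonal to $\partial M$, and $\partial E_j\to\partial E$ in $C^1_{\rm loc}$ with multiplicity one.

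If the mean curvatures are given by functions of $(x,\nu)$ converging in $C^1_{\rm loc}$, the convergence is in $C^{2,\alpha}_{\rm loc}$ for every $\alpha<1$. It is smooth if all the data converge smoothly.
\end{lemma}

\begin{proof}
We use the following standard facts; see \cite[Part III]{Maggi} for interior points and \cite{GJ,Gruter,DPM} for points of $\partial M$. A subsequence converges to a $\Lambda$-minimizer $E$, and the boundaries converge locally in the Hausdorff distance. A blow-up of $E$ at a point $x\in\partial E$ is a perimeter minimizing cone in $\R^N$, after reflection if $x\in\partial M$. If it is flat, then near $x$ the set $\partial E$ is a $C^{1,\beta}$ hypersurface orthogonal to $\partial M$, and the convergence is in $C^{1,\beta}$ for some $\beta>0$.

To see that the cone is flat we use De Giorgi's argument \cite{DG}. The monotonicity passes to the limit, so the normal of the cone satisfies $\langle\nu,e\rangle\ge0$ with $e=T(x)$. As $N\le8$, the cone is smooth outside the origin, and its cross-section is connected by Frankel's theorem. The function $\langle\nu,e\rangle$ is homogeneous of degree zero and solves $Lv=0$. It is therefore superharmonic on the cross-section, hence constant, and $|A|^2\langle\nu,e\rangle=0$. So either $A=0$, or the cone is invariant under translation along $e$. In the latter case the origin is a regular point as well. In both cases the cone is flat. The remaining assertions follow from Schauder estimates.
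\end{proof}

In the rest of this section $N\le8$, $D_j\to D$ in $\mathscr D^3$, and $\varphi_j$ solves \eqref{eq:P} over $D_j$. We regard $\varphi_j$ as a function on $\overline D$, endowed with a metric which converges in $C^2$ to the round one.

\begin{lemma}\label{lem:upper}
We have $-\log H\le\max\varphi_j\le C$, with $C$ independent of $j$.
\end{lemma}

\begin{proof}
At a maximum point, even on the boundary, $\nabla\varphi_j=0$ and $\Delta\varphi_j\le0$. This gives the first inequality.

Suppose that $R_j:=\max e^{\varphi_j}\to\infty$, and let $x_j\in\Gamma_{\varphi_j}$ have norm $R_j$. Extend the Euclidean unit normal of $\Gamma_{\varphi_j}$ to a field $X_j$ homogeneous of degree zero. It is tangent to the wall, and
$$0<\divg X_j=nHe^{\varphi_j}/r\le2nH\qquad\text{where }r\ge R_j/2.$$
Translate $x_j$ to the origin. Along a subsequence $x_j/R_j\to e$, and the translated cones converge to $\R^N$ or to a half-space whose boundary is parallel to $e$. Apply Lemma \ref{lem:reg}, with $T_j$ the unit radial field, and reflect if necessary. We obtain a complete hypersurface in $\R^N$ with mean curvature $H$, on which $\langle\nu,e\rangle\ge0$, with $\nu=e$ at the origin. Its area grows polynomially, by $\Lambda$-minimality.

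On the component through the origin, $\langle\nu,e\rangle$ is a positive solution of $Lv=0$. Hence
$$nH^2\int\zeta^2\le\int|A|^2\zeta^2\le\int|\nabla\zeta|^2$$
for compactly supported $\zeta$. By approximation this holds for $\zeta=e^{-\varepsilon|x|}$, which is absurd when $\varepsilon^2<nH^2$.
\end{proof}

Consider now the subgraphs $E_j:=\{t<\varphi_j(p)\}\subset\R\times\overline D$ in the cylindrical metric. The unit field $X=(\partial_t-\nabla\varphi_j)/W$ has divergence $nHe^{\varphi_j}-n/W$. By Lemma \ref{lem:upper}, the $E_j$ and all their translates are $\Lambda$-minimizers with a fixed $\Lambda$. So Lemma \ref{lem:reg} applies to them, with $T=\partial_t$.

Let $D$ be analytic, and let $t_j=0$ or $t_j\to-\infty$. A subsequence of the translates $E_j-t_j$ converges to a set $E$. As a hypersurface of $\overline{\Sigma_D}$, $\partial E$ has mean curvature $\kappa=H$ in the first case and $\kappa=0$ in the second. The slices of $E$ shrink as $t$ increases, so they have limits $U_\pm$ as $t\to\pm\infty$. Applying Lemma \ref{lem:reg} to the translates of $E$, we see that $E$ has the following properties.

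\begin{enumerate}[label=(\roman*),leftmargin=3em]
\item $E$ is star-shaped with respect to the vertex, and it is bounded in $\R^N$ if $\kappa=H$.
\item $\partial E$ is smooth and properly embedded in $\R\times\overline D$, has Euclidean mean curvature $\kappa$, and is orthogonal to the wall.
\item As $t\to\pm\infty$, $\partial E$ converges smoothly and with multiplicity one to the cylinder over the relative boundary of $U_\pm$. This boundary is a finite, possibly empty, union of disjoint links.
\end{enumerate}

\begin{definition}
Let $D$ be analytic and $\kappa\in\{0,H\}$. A \emph{$\kappa$-level} is a connected component $\Gamma$ of $\partial E$ which is not a cone, where $E$ is any set satisfying (i)--(iii). Its ends at $t=-\infty$ are called \emph{lower} and those at $t=+\infty$ \emph{upper}. Each end is asymptotic to the cylinder over a link.
\end{definition}

We orient levels by the outer normal of $E$, so that $u\ge0$. Levels and their Jacobi fields are analytic up to the boundary \cite{Morrey}.

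\begin{lemma}\label{lem:levels}
Let $\Gamma$ be a $\kappa$-level.
\begin{enumerate}[label=(\alph*),leftmargin=3em]
\item $\Gamma$ contains no radial segment, and $\pi|_\Gamma$ is injective. If $\kappa=0$, then $u>0$.
\item If $\kappa=H$ and $\partial\Gamma=\emptyset$, then $\Gamma\cup\{0\}$ is a round sphere, and $\pi(\Gamma)$ is an open hemisphere with closure in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\kappa=0$, then $u$ is a nonnegative Jacobi field, and it is nonzero because $\Gamma$ is not a cone. The maximum principle and Hopf's lemma give $u>0$. If $\kappa=H$, a radial segment in $\Gamma$ would extend by analyticity to a whole ray, which contradicts (i). Finally, by star-shapedness, if two points of $\partial E$ lie on one ray, then the segment between them lies in $\partial E$.

(b) We follow Jellett's classical argument. By \eqref{eq:u},
$$\Delta(Hr^2/2-u)=(|A|^2-nH^2)\,u\ge0.$$
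Integrate over $\{r>\rho\}$. Since $r|A|$ is bounded, the boundary term is $O(\rho^{n-1})$. Hence the right-hand side vanishes. As $Lu\ne0$, the set $\{u>0\}$ is dense, so $\Gamma$ is umbilic and its closure is a sphere. The origin is not outside this sphere, because $u\ge0$. It is not inside, because $D\neq\Sn$. The link of $\Gamma$ is a closed link, so it does not meet $\partial D$.
\end{proof}

\section{Linearization and Fredholm property}

Fix $s_0\in\mathscr P$ and a $\kappa$-level $\Gamma$ over $D_{s_0}$. In this section all H\"older and Sobolev norms refer to the cylindrical metric, in which $\Gamma$ has bounded geometry. Extend $r\nu$ to a vector field tangent to the wall, with bounded derivatives of all orders. For a small function $\theta$ on $\Gamma$, move each $x\in\Gamma$ along this field for time $\theta(x)$. Then apply the extension of $h_s\circ h_{s_0}^{-1}$ which is homogeneous of degree one. Call the resulting hypersurface $\Gamma(\theta,s)$.

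We topologize the set of pairs (parameter, $\kappa$-level) by means of the neighborhoods
\begin{equation}\label{eq:nbhd}
\big\{(s,\Gamma(\theta,s));\ \|\theta\|_{C^3(\Gamma)}+|s-s_0|<\delta\big\}.
\end{equation}
This space has the Lindel\"of property. Indeed, once pulled back to $\R\times\overline{D_0}$, every level is a graph over one of countably many hypersurfaces with exactly cylindrical ends. The graph function has a $C^3$ limit at each end, and such functions form a separable space in the uniform $C^3$ norm.

Let
$$\M(\theta,s):=\big(\tr A-n\kappa,\ \langle\nu,\mu\rangle\big),$$
computed on $\Gamma(\theta,s)$ and on its boundary. A direction $\sigma\in\ell^1$ determines the velocity field $Y$ of the ambient deformation, which is homogeneous of degree one. On the wall, $\langle Y,\mu\rangle=r\xi_\sigma$, where $\xi_\sigma$ is the normal velocity of $\partial D_s$. As shown in the Appendix, the differential of $\M$ at $(0,s_0)$ is
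\begin{equation}\label{eq:DM}
D\M[\theta,\sigma]=-(Lv,\ Bv+\cS\xi_\sigma),\qquad v:=r\theta+\langle Y,\nu\rangle,
\end{equation}
where
\begin{equation}\label{eq:S}
\cS\xi:=\partial_\nu(r\xi)-A(\mu,\mu)\,r\xi,\qquad|\cS\xi|\le C\|\xi\|_{C^1(\partial D_{s_0})}.
\end{equation}

For small $\varepsilon>0$ put $\omega:=\exp(\varepsilon\sqrt{1+t^2})$ and
$$\X:=\omega H^2(\Gamma),\qquad\Z:=r^{-1}\omega L^2(\Gamma)\times\omega H^{1/2}(\partial\Gamma).$$
Functions which are bounded in $C^2$ belong to $\X$. In particular $\langle Y,\nu\rangle\in r\X$, and the weight allows the links to move.

The first component of $\M$, multiplied by $r$, is a smooth function of $s$ and of the $2$-jet of $\theta$. The second is a smooth function of $s$ and of the $1$-jet. Their derivatives are bounded uniformly along $\Gamma$, since $\kappa r$ is bounded. By the mean value theorem, any two pairs $z_i=(\theta_i,s_i)$ as in \eqref{eq:nbhd} satisfy
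\begin{equation}\label{eq:mvt}
\|\M(z_1)-\M(z_2)-D\M[z_1-z_2]\|_{\Z}\le C\delta\,\big(\|\theta_1-\theta_2\|_{\X}+|s_1-s_2|\big).
\end{equation}

\begin{lemma}\label{lem:index}
For small $\varepsilon>0$, the operator $(L,B):r\X\to\Z$ is Fredholm of index
\begin{equation}\label{eq:index}
\sum_{\text{upper ends}}(\ind\gamma+\nul\gamma)-\sum_{\text{lower ends}}\ind\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We use the classical theory of elliptic boundary problems on manifolds with asymptotically cylindrical ends \cite{LM,KMR}. Such a problem is Fredholm in an exponentially weighted space if no indicial root has real part equal to the exponent of the weight. When the exponent changes, the index changes by the number of roots crossed, counted with multiplicity.

In terms of $r^{n/2-1}v$, the problem is formally self-adjoint for the cylindrical measure. On an end it converges to $\partial_t^2-n^2/4-J$, with the boundary condition of the link. The indicial roots are thus $\pm\sqrt{n^2/4+\lambda_i}$, where the $\lambda_i$ are the eigenvalues of $J$. The weight is $e^{(n/2+\varepsilon)t}$ on upper ends and $e^{(n/2-\varepsilon)t}$ on lower ends, so it is admissible for small $\varepsilon$.

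By self-adjointness, the reciprocal weight gives the opposite index. On an upper end, passing from the reciprocal weight to ours enlarges the space and crosses two roots for each $\lambda_i\le0$. On a lower end, it shrinks the space and crosses two roots for each $\lambda_i<0$. So twice the index equals twice \eqref{eq:index}.
\end{proof}

\section{Transversality}

\begin{proposition}\label{prop:trans}
Let $D$ be analytic, and let $\Gamma$ be a $\kappa$-level with $\partial\Gamma\ne\emptyset$, other than the spherical cap. Let $w$ be a Jacobi field which is integrable on $\partial\Gamma$ for the Euclidean measure and satisfies
\begin{equation}\label{eq:orth}
\int_{\partial\Gamma}w\,\cS\xi=0\qquad\text{for all }\xi\in C^1(\partial D).
\end{equation}
Then $w=0$.
\end{proposition}

\begin{proof}
Since $Bw=0$ and $w$ is analytic, it suffices to show that $w$ vanishes on a nonempty open subset of $\partial\Gamma$.

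On $\partial\Gamma\cap\{u>0\}$ put $z:=w/u$. There $\pi$ is a local diffeomorphism, and it is injective on all of $\Gamma$. So $f=r\xi$ can be any test function supported in this set. By homogeneity, $u\,\partial_\nu f=f-\langle x^\top,\nabla f\rangle$. Thus \eqref{eq:orth} gives
$$z+\divg_{\partial\Gamma}(zx^\top)-A(\mu,\mu)\,uz=0.$$
Since $\divg_{\partial\Gamma}x^\top=n-1-u\,(n\kappa-A(\mu,\mu))$, we obtain the transport equation of \cite{IP} in the form
\begin{equation}\label{eq:transport}
\langle x^\top,\nabla z\rangle+n(1-\kappa u)\,z=0\qquad\text{on }\partial\Gamma\cap\{u>0\}.
\end{equation}
Put $r_0:=\inf_{\partial\Gamma}r$. If $r_0>0$, this infimum is attained. At a critical point of $r|_{\partial\Gamma}$ we have $x^\top=0$ and $u=r$.

\medskip
\noindent\textbf{Case (i): $r_0>0$ and $\kappa r_0<1$.}
For small $\delta>0$, the compact set $\partial\Gamma\cap\{r\le r_0+\delta\}$ lies in $\{u>0\}$, and $1-\kappa u\ge c>0$ on it. It is invariant under the forward flow of $-x^\top$. By \eqref{eq:transport}, a nonzero value of $z$ grows exponentially along this flow. As $z$ is bounded on the set, it vanishes there.

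\medskip
\noindent\textbf{Case (ii): $\kappa r_0\ge1$.}
Then $\kappa=H$ and $\partial\Gamma$ is compact. If $H\max_{\partial\Gamma}r>1$, we argue as in Case (i), near the maximum set and with the flow of $x^\top$. Otherwise $r=1/H$ and $\nu=x/r$ on $\partial\Gamma$. By uniqueness for the analytic Cauchy problem $\Gamma$ is the spherical cap, which is excluded.

\medskip
\noindent\textbf{Case (iii): $r_0=0$.}
Some lower end has a link $\gamma$ with $\partial\gamma\ne\emptyset$. We may assume that $w$ does not vanish identically on any open part of the boundary of this end. We first find a region which reaches the vertex and on which $w$ has one sign, and then derive a contradiction from \eqref{eq:orth}.

Take Fermi coordinates $(y,d)$ in $\partial D$ around $\partial\gamma$, with $y\in\partial\gamma$ and $d>0$ on the side of $U_-$. For $t\le t_0$ the boundary of the end is a graph $d=\vartheta(t,y)$, where $\vartheta\to0$ smoothly as $t\to-\infty$, and
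\begin{equation}\label{eq:ut}
\frac ur=\frac{\vartheta_t}{\sqrt{1+\vartheta_t^2+|\nabla_y\vartheta|^2}}.
\end{equation}
By Lemma \ref{lem:levels}, $\vartheta$ is positive and strictly increasing in $t$. No point of $\partial\Gamma$ projects to $\partial\gamma$, since the radial segment below it would lie in $\partial E$. Also $\pi(\Gamma)\subset\overline{U_-}$. By injectivity of $\pi$, it follows that the points of $\partial\Gamma$ which project close to $\partial\gamma$ lie on this end, with $t$ close to $-\infty$.

For the cylindrical measure, $u/r$ is the Jacobian of $\pi|_\Gamma$, so its integral is at most $|D|$. By \eqref{eq:u} and elliptic estimates, on the end we have
$$\|u/r\|_{C^1(\{\tau\le t\le\tau+1\})}\le C\int_{\{\tau-1\le t\le\tau+2\}}\frac ur+Ce^\tau.$$
Summing over $\tau$ and using \eqref{eq:ut}, we get
\begin{equation}\label{eq:summable}
\int_{-\infty}^{t_0}\|\vartheta_t(t,\cdot)\|_{C^1}\,dt<\infty.
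\end{equation}
The integral curves of $x^\top$ on the boundary of the end are the orthogonal trajectories of the slices $\{t=\text{const}\}$. Parametrized by $t$, they solve $\dot y=\vartheta_t\,b(t,y)$, where $b$ is minus the gradient of $\vartheta(t,\cdot)$ for the induced metric of the slice. The field $b$ is bounded in $C^1$. By \eqref{eq:summable} and Gronwall's lemma, the maps $y(t_0)\mapsto y(t)$ are uniformly bi-Lipschitz and converge uniformly as $t\to-\infty$.

On each of these curves $u$ is analytic. It is not identically zero, since otherwise the curve would be a radial segment. On an interval where $u>0$, the function $z$ solves the linear ordinary differential equation \eqref{eq:transport}. Its coefficients are analytic along the whole curve, and $x^\top\ne0$. So $z$ extends to a solution on the whole curve, and $w=uz$ everywhere on it by analyticity. Since $u\geq0$, the function $w$ does not change sign along the curve.

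Replacing $w$ by $-w$ and decreasing $t_0$ if needed, we may assume that $w>0$ at a point of the slice $\{t=t_0\}$ of $\partial\Gamma$. Let $y_0\in\partial\gamma$ be the limit of the curve through this point. By the bi-Lipschitz property, $w\ge0$ at all points of $\partial\Gamma$ which project to a small neighborhood of $(y_0,0)$.

For small $\delta>0$ put
$$\phi:=\big(\delta-d-\dist(y,y_0)^2\big)_+,\qquad\xi:=\phi^3.$$
We cut off $\xi$ in the region $\{d<0\}$, which does not affect \eqref{eq:orth}. On the part of $\partial\Gamma$ where $\xi\ne0$ we have $\phi\le\delta$, and $\nu$ tends to the unit vector in the direction of $-\partial_d$ as $\delta\to0$. Since $r|A|$ is bounded, \eqref{eq:S} gives
$$\cS\xi\ge(3-o(1))\,\phi^2-C\phi^3\ge\phi^2$$
for small $\delta$. By \eqref{eq:orth}, $w=0$ on the nonempty open set $\partial\Gamma\cap\{\phi>0\}$. This is the desired contradiction.
\end{proof}

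\section{Generic properties of levels}

Consider an upper end of a $0$-level whose link is closed. The \emph{flux} of a Killing field $K$ of $\R^N$ through this end is $\int_c\langle K,\eta\rangle$, where $c$ is a cross-section and $\eta$ is its conormal. By minimality the flux does not depend on $c$. The end is \emph{balanced} if all its fluxes vanish. We single out two types of levels.

\begin{enumerate}[leftmargin=5em]
\item[Type I.] An $H$-level with nonempty boundary which has a lower end with unstable link.
\item[Type II.] A $0$-level with nonempty boundary, each of whose upper ends either has a strictly stable link, or is balanced and has an equator as its link.
\end{enumerate}

The links of different upper ends are disjoint, so at most one of them is an equator.

\begin{proposition}\label{prop:generic}
There is a residual set $\mathscr G\subset\mathscr P$ such that, for $s\in\mathscr G$:
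\begin{enumerate}[label=(\alph*),leftmargin=3em]
\item every link in $\overline{D_s}$ with nonempty boundary has nullity zero;
\item every compact $H$-level over $D_s$ is nondegenerate;
\item there is no level of type I or II over $D_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Lindel\"of property, it suffices to show that each pair $(s_0,\Gamma)$ which violates one of these conditions has a neighborhood in which the pairs violating the same condition project to a nowhere dense subset of $\mathscr P$. By Lemma \ref{lem:spec}, we may disregard the spherical caps.

\medskip
\noindent\textbf{Step 1}: Compact hypersurfaces.

Let $\Gamma$ be a compact $H$-level. It has nonempty boundary by Lemma \ref{lem:levels}. The map $\M$ is smooth from a neighborhood of $(0,s_0)$ in $C^{2,\alpha}(\Gamma)\times\mathscr P$ to $C^{0,\alpha}(\Gamma)\times C^{1,\alpha}(\partial\Gamma)$. Its partial differential in $\theta$ is Fredholm of index zero. By \eqref{eq:DM} and Green's formula, an element of the cokernel of the full differential is a Jacobi field satisfying \eqref{eq:orth}. So $D\M$ is onto, by Proposition \ref{prop:trans}.

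Near $(0,s_0)$, the set $\M^{-1}(0)$ is thus a Banach manifold. Its projection to $\mathscr P$ is Fredholm of index zero, and the critical points are the degenerate hypersurfaces. By the local form of the Sard--Smale theorem \cite{Smale}, the critical values of its restriction to a small neighborhood form a nowhere dense set.

The same reasoning applies to a link $\gamma$ with nonempty boundary, regarded as a hypersurface of $\overline{D_{s_0}}$. Condition \eqref{eq:orth} becomes
$$\int_{\partial\gamma}w\,\big(\partial_\nu\xi-A_\gamma(\mu,\mu)\xi\big)=0\qquad\text{for all }\xi\in C^1(\partial D_{s_0}).$$
Choosing $\xi=0$ and $\partial_\nu\xi=w$ on $\partial\gamma$, we find that $w$ has zero Cauchy data, so $w=0$. This proves (a) and (b).

\medskip
\noindent\textbf{Step 2}: A dimension count.

Let $\Gamma$ be of type I or II. Suppose first that it has an upper end whose link is the equator $e^\perp\cap\Sn$. Let $K_0=e$, and let $K_1,\dots,K_n$ be the rotations in the planes spanned by $e$ and by the vectors of an orthonormal basis of $e^\perp$. Put $\psi_i:=\langle K_i,\nu\rangle$, so that $L\psi_i=0$. Let $\chi$ be a cutoff function supported in this end and equal to $1$ near infinity, and set
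$$\ell_i(v):=\int_\Gamma v\,L(\chi\psi_i),\qquad i=0,\dots,n.$$
The function $L(\chi\psi_i)$ has compact support. If $Lv=0$, then $-\ell_i(v)$ is the derivative of the flux of $K_i$ under a variation with normal velocity $v$ (see the Appendix). If there is no such end, we omit the functionals $\ell_i$ in what follows.

By Lemma \ref{lem:index}, the operator $v\mapsto(Lv,Bv,(\ell_i(v))_i)$ on $r\X$ is Fredholm. Its index $\iota$ satisfies $\iota\le-1$ in type I. In type II we have $\iota\le0$, because the $n+1$ functionals offset the contribution of the equator. We claim that, for large $q$, the operator
$$\mathcal T(v,\sigma):=\big(Lv,\ Bv+\cS\xi_\sigma,\ (\ell_i(v))_i\big),\qquad(v,\sigma)\in r\X\times\R^q,$$
is onto. Here $\R^q$ is the span of the first $q$ coordinate directions of $\ell^1$.

Since the cokernel is finite dimensional, it suffices to show that a functional which annihilates the range for every $q$ is zero. Let $w$ be its interior component, so that $\omega r^{n-1}w\in L^2$, and let $c_i$ be its scalar components. By Green's formula and elliptic regularity,
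$$\widetilde w:=w+\chi\sum_ic_i\psi_i$$
is a Jacobi field, and the boundary component of the functional is $-w|_{\partial\Gamma}$. Elliptic estimates give $|w|\le Cr^{1-n}\omega^{-1}$ on the ends. In particular $\widetilde w$, which equals $w$ on $\partial\Gamma$, is integrable there.

The functional annihilates the directions $\sigma$. By \eqref{eq:S} and the density of the $\xi_\sigma$, the field $\widetilde w$ satisfies \eqref{eq:orth}. Proposition \ref{prop:trans} gives $\widetilde w=0$. Hence $\sum c_i\psi_i=O(r^{1-n})$ on the equatorial end. On that end $\psi_0\to\pm1$, while $\psi_1/r,\dots,\psi_n/r$ converge to independent linear functions on the equator. So all $c_i$ vanish, and $w=0$. This proves the claim, and therefore
$$\dim\ker\mathcal T=\iota+q.$$

In type II, the kernel contains $(u,0)$, because dilations preserve balanced ends. Fix a nonzero compactly supported function $\zeta\ge0$ on $\Gamma$. Since $u>0$, every level near $\Gamma$ has a dilate near $\Gamma$ for which $\int_\Gamma\zeta\theta=0$. Dilations change neither $s$ nor the type, so we may impose this normalization. It lowers the dimension of the kernel by one.

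\medskip
\noindent\textbf{Step 3}: Conclusion.

Let $\widetilde\M$ be the map $\M$ with the following scalar components added: the fluxes of $K_0,\dots,K_n$, if there is an equatorial end, and $\int_\Gamma\zeta\theta$, in type II. The flux of $K_i$ can be written as $\int\langle K_i,\nabla\chi\rangle$, which is the integral over a compact set of a smooth function of $s$ and of the $1$-jet of $\theta$. So $\widetilde\M$ also satisfies \eqref{eq:mvt}.

Let $\mathcal N$ be the set of pairs $(\theta,s)$ as in \eqref{eq:nbhd} for which $\Gamma(\theta,s)$ is a level of the same type as $\Gamma$, normalized in type II. Then $\widetilde\M=0$ on $\mathcal N$. Indeed, an upper end close to the equatorial one has a closed link, which is unstable, so by the definition of type II that end is balanced.

By Step 2, the restriction of $D\widetilde\M$ to $\X\times\R^q$ is Fredholm, with kernel of dimension at most $q-1$. Choose a bounded linear map $\Pi:\X\times\R^q\to\R^{q-1}$ which is injective on this kernel. Then
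$$\|\theta\|_\X+|\sigma|\le C\big(\|D\widetilde\M[\theta,\sigma]\|+|\Pi(\theta,\sigma)|\big)\qquad\text{on }\X\times\R^q.$$
Write $s=(s',s'')$ with $s'\in\R^q$. We apply this inequality to the difference of two elements of $\mathcal N$ and use \eqref{eq:mvt}. For small $\delta$ the error is absorbed, and we obtain
$$|s_1'-s_2'|\le C\big(|\Pi(\theta_1,s_1')-\Pi(\theta_2,s_2')|+|s_1''-s_2''|\big).$$
So $s'=\Psi(\Pi(\theta,s'),s'')$ on $\mathcal N$, for a Lipschitz map $\Psi$ with values in $\R^q$. Extend $\Psi$ to a Lipschitz map on the whole space. Since $\Pi$ is bounded on $\mathcal N$, for some $R$ the projection of $\mathcal N$ lies in
$$\big\{(\Psi(a,s''),s'');\ a\in\R^{q-1},\ |a|\le R\big\}.$$
This set is closed. Each of its slices $\{s''=\text{const}\}$ is a Lipschitz image of a subset of $\R^{q-1}$, so it has measure zero in $\R^q$. Hence the set is nowhere dense, and (c) follows.
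\end{proof}

\section{The lower bound for generic domains}

\begin{proposition}\label{prop:lower}
Let $N\le8$, $s\in\mathscr G$ and $D=D_s$. If $D_j\to D$ in $\mathscr D^3$ and $\varphi_j$ solves \eqref{eq:P} over $D_j$, then the $\varphi_j$ are uniformly bounded below.
\end{proposition}

\begin{proof}
Suppose that $\min\varphi_j\to-\infty$ along a subsequence. We shall produce a level of type II.

\medskip
\noindent\textbf{Step 1}: The first limit.

As in Section 3, we may assume that $E_j\to E^0$. Let $U:=U_-(E^0)$. By Lemma \ref{lem:upper}, $U\ne\emptyset$. If we had $U=D$, then $\partial E^0$ would miss the slice $\{t=-T\}$ for some large $T$, and so would $\partial E_j$ for large $j$. Since $D$ is connected, this would give $\varphi_j>-T$. Thus $U\ne D$.

Each component $\gamma$ of the relative boundary of $U$ is the link of a lower end of an $H$-level $\Gamma\subset\partial E^0$. If $\partial\Gamma\neq\emptyset$, then $\gamma$ is stable, because there is no level of type I. In particular $\gamma$ is not closed, so it is strictly stable by Proposition \ref{prop:generic}(a). If $\partial\Gamma=\emptyset$, then by Lemma \ref{lem:levels} $\gamma$ is an equator in $D$, and it bounds an open hemisphere $\mathbb S_+\subset U$. There is at most one such equator, and we denote it by $\gamma_0$ if it exists.

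\medskip
\noindent\textbf{Step 2}: The second limit.

We claim that, for small $\delta>0$, there is only one set $U'$ with
$$U\subset U'\subset\{\dist(\cdot,U)\le\delta\}$$
such that $\R\times U'$ is a $\Lambda$-minimizer bounded by cylinders over links, namely $U'=U$. Indeed, by Lemma \ref{lem:reg}, the boundaries of such sets converge smoothly to that of $U$ as $\delta\to0$, with multiplicity one. Strictly stable links are isolated. A component close to $\gamma_0$ avoids $\mathbb S_+$, so it equals $\gamma_0$ by \eqref{eq:equator}. This proves the claim.

Fix such a $\delta$, so small that $C_\delta:=\{p\in\overline D;\ \dist(p,U)\ge\delta\}$ is nonempty, and set
$$t_j:=\max_{C_\delta}\varphi_j.$$
Since $\partial E^0$ projects into $\overline U$, we have $t_j\to-\infty$. Along a subsequence, $E_j-t_j\to E^1$. By monotonicity of the slices, $E^1\supset\R\times U$. For $t>0$ the slices of $E^1$ lie in the $\delta$-neighborhood of $U$. So $U_+(E^1)=U$ by the claim.

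The hypersurface $\partial E^1$ contains a point $(0,p)$ with $p\in C_\delta$. Let $\Gamma^1$ be the component through this point. It is not a cone, since otherwise $p$ would lie on the boundary of $U_+(E^1)=U$. Thus $\Gamma^1$ is a $0$-level, and the link of each of its upper ends is strictly stable or equal to $\gamma_0$.

\medskip
\noindent\textbf{Step 3}: $\partial\Gamma^1\ne\emptyset$.

Suppose not. Since $u>0$, the set $\pi(\Gamma^1)$ is open in $\Sn$. Its boundary consists of links of ends of $\Gamma^1$, all of which are closed. By \eqref{eq:u}, $r$ has no maximum on $\Gamma^1$, so there is an upper end. Its link is closed, hence it is $\gamma_0$. Now $\pi(\Gamma^1)$ is disjoint from $U\supset\mathbb S_+$, so all these links equal $\gamma_0$ by \eqref{eq:equator}. Then $\pi(\Gamma^1)$ is the hemisphere opposite to $\mathbb S_+$, and $D=\Sn$. This is a contradiction.

\medskip
\noindent\textbf{Step 4}: An upper end of $\Gamma^1$ with link $\gamma_0$ is balanced.

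We use the balancing formula (see \cite{KKS}). Let $c$ be the cross-section of this end at $t=T$, with $T$ large. It is the $C^1$ limit of cross-sections $c_j$ of the rescaled graphs $e^{-t_j}\Gamma_{\varphi_j}$, which have mean curvature $H_j:=He^{t_j}\to0$. The projection $\pi(c_j)$ bounds a domain $V_j\Subset D_j$ close to $\mathbb S_+$.

The part $G_j$ of the rescaled graph over $V_j$ is a compact hypersurface whose only boundary is $c_j$. The spherical region $e^TV_j$ has the same boundary. For a Killing field $K$, the divergence theorem on $G_j$ and in $\R^N$ gives
$$\Big|\int_{c_j}\langle K,\eta\rangle\Big|=nH_j\Big|\int_{G_j}\langle K,\nu\rangle\Big|=nH_j\Big|\int_{e^TV_j}\langle K,x/r\rangle\Big|\longrightarrow0.$$
So every flux through $c$ vanishes.

\medskip
We have shown that $\Gamma^1$ is of type II, contrary to Proposition \ref{prop:generic}(c).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}

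\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathscr R$ be the set of $D\in\mathscr D^3$ having a neighborhood on which the number of solutions is bounded and all solutions are nondegenerate. This set is open by definition. We first show that it contains $D=D_s$ for every $s\in\mathscr G$.

Let $D_j\to D$ in $\mathscr D^3$, and let $\varphi_j$ be solutions over $D_j$. By Lemma \ref{lem:upper} and Proposition \ref{prop:lower}, they are uniformly bounded. By Lemma \ref{lem:reg}, a subsequence of the graphs converges in $C^{2,\alpha}$, with multiplicity one, to a compact $H$-level $\Gamma$. This level need not be a $C^1$ graph, but it is nondegenerate by Proposition \ref{prop:generic}(b).

If infinitely many of the $\varphi_j$ were degenerate, their normalized Jacobi fields would subconverge, by elliptic estimates, to a nonzero Jacobi field on $\Gamma$. So all solutions over domains close to $D$ are nondegenerate.

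Suppose next that the number of solutions over $D_j$ is unbounded. All the graphs lie in a fixed compact set. We can therefore choose, along a subsequence, two distinct graphs over $D_j$ whose Hausdorff distance tends to zero. They subconverge to the same level $\Gamma$. Write both as graphs over $\Gamma$ and subtract their equations. The difference of the two graph functions, divided by its maximum norm, subconverges and yields a nonzero Jacobi field on $\Gamma$. This is again impossible, so $D\in\mathscr R$.

Analytic domains are dense in $\mathscr D^k$, and each analytic $D_0$ is a $C^\infty$ limit of domains $D_s$ with $s\in\mathscr G$. Hence $\mathscr R\cap\mathscr D^k$ is open and dense in $\mathscr D^k$.

By the implicit function theorem, nondegenerate solutions persist in $C^{2,\alpha}$ under small perturbations of the domain. So the number of solutions is lower semicontinuous on $\mathscr R$. In any nonempty open subset of $\mathscr R\cap\mathscr D^k$ on which this number is bounded, the set where it is largest is therefore open and nonempty. It follows that the set $\mathscr O$ of domains in $\mathscr R\cap\mathscr D^k$ near which the number is constant is open and dense. Near $D\in\mathscr O$, every solution is the continuation of one of the finitely many solutions over $D$. This gives the locally uniform $C^{2,\alpha}$ bound.
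\end{proof}

\begin{remark}\label{rem:holder}
Let $N\le8$. Since $\mathscr R$ is open in $\mathscr D^3$, the set $\{h\in\DiffQ;\ h(D_0)\in\mathscr R\}$ is open. Its closure contains every $h$ for which $h(D_0)$ is smooth, because the approximating diffeomorphisms can be cut off inside $Q$. Smooth domains are not dense in the $C^{3,\alpha}$ norm, and we do not claim that this open set is dense in all of $\DiffQ$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:spec}, $\mathscr A$ is open and dense. Pick $h_0\in\mathscr A$. Composition on the right with $h_0$ is a homeomorphism of $\DiffQ$, so we may replace $D_0$ by $h_0(D_0)$ and assume that $\mathrm{id}\in\mathscr A$. By \cite[Theorem 1.1]{IP}, the set of $h\in\mathscr A$ with only nondegenerate solutions is residual in $\mathscr A$. The complement of $\mathscr A$ is nowhere dense, so this set is residual in $\DiffQ$.
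\end{proof}

\appendix
\section{Two variation formulas}

We first check \eqref{eq:DM}. Let $\Gamma$ move with normal velocity $v$, and the wall with normal velocity $f=r\xi$. The derivative of $\tr A$ is $-Lv$. A boundary point moves with velocity $v\nu+f\mu$, up to a vector tangent to $\partial\Gamma$, which does not affect $\langle\nu,\mu\rangle$. The two normals vary by
$$\dot\nu=-\nabla^\Gamma v+fD_\mu\nu,\qquad\dot\mu=-\nabla^{\partial\Sigma}f+vD_\nu\mu.$$
Thus the derivative of $\langle\nu,\mu\rangle$ is
$$-\partial_\mu v+A(\mu,\mu)f-\partial_\nu f+\langle D_\nu\mu,\nu\rangle v=-(Bv+\cS\xi).$$
The same computation applies to a link in $\overline D$, with $\xi$ in place of $f$.

Next let $\Gamma$ be minimal, let $K$ be a Killing field, and put $\psi=\langle K,\nu\rangle$. Move a cross-section $c$ with velocity $v\nu$, where $Lv=0$. The field $K$ varies by $vD_\nu K$, and the measure on $c$ varies at the rate $-vA(\eta,\eta)$. The conormal varies by $(\partial_\eta v)\nu-v(D_\eta\nu)^c$, where the superscript denotes the component tangent to $c$. Let $K^\top$ be the component of $K$ tangent to $\Gamma$. Since
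$$\partial_\eta\psi=A(K^\top,\eta)-\langle D_\nu K,\eta\rangle,$$
the derivative of the flux is
$$\int_c\big(\psi\,\partial_\eta v-v\,\partial_\eta\psi\big).$$
For $\eta$ pointing to infinity and $\chi$ as in Section 6, Green's formula shows that this equals $-\int_\Gamma v\,L(\chi\psi)$.

\begin{thebibliography}{99}

\bibitem{ACS} L. Ambrozio, A. Carlotto, B. Sharp, \emph{Compactness analysis for free boundary minimal hypersurfaces}, Calc. Var. Partial Differential Equations \textbf{57}, Paper 22 (2018).

\bibitem{CLW} A. Carlotto, Y. Li, Z. Wang, \emph{Non-persistence of strongly isolated singularities, and geometric applications}, arXiv:2411.12677.

\bibitem{CP} J. Choe, S.-H. Park, \emph{Capillary surfaces in a convex cone}, Math. Z. \textbf{267}, 875--886 (2011).

\bibitem{DG} E. De Giorgi, \emph{Una estensione del teorema di Bernstein}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{19}, 79--85 (1965).

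\bibitem{DPM} G. De Philippis, F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. \textbf{216}, 473--568 (2015).

\bibitem{Gruter} M. Gr\"uter, \emph{Optimal regularity for codimension one minimal surfaces with a free boundary}, Manuscripta Math. \textbf{58}, 295--343 (1987).

\bibitem{GJ} M. Gr\"uter, J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{13}, 129--169 (1986).

\bibitem{Henry} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, Cambridge, 2005.

\bibitem{IP} A. Iacopetti, F. Pacella, \emph{Generic nondegeneracy of constant mean curvature radial graphs}, arXiv:2610.14755.

\bibitem{IPW} A. Iacopetti, F. Pacella, T. Weth, \emph{Existence of nonradial domains for overdetermined and isoperimetric problems in nonconvex cones}, Arch. Ration. Mech. Anal. \textbf{245}, 1005--1058 (2022).

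\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30}, 465--503 (1989).

\bibitem{KMR} V. A. Kozlov, V. G. Maz'ya, J. Rossmann, \emph{Elliptic Boundary Value Problems in Domains with Point Singularities}, American Mathematical Society, Providence, RI, 1997.

\bibitem{LW} Y. Li, Z. Wang, \emph{Minimal hypersurfaces for generic metrics in dimension 8}, arXiv:2205.01047.

\bibitem{LM} R. B. Lockhart, R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{12}, 409--447 (1985).

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, Cambridge, 2012.

\bibitem{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I, II}, Amer. J. Math. \textbf{80}, 198--237 (1958).

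\bibitem{PT} F. Pacella, G. Tralli, \emph{Overdetermined problems and constant mean curvature surfaces in cones}, Rev. Mat. Iberoam. \textbf{36}, 841--867 (2020).

\bibitem{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87}, 861--866 (1965).

\bibitem{White} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. \textbf{40}, 161--200 (1991).

\end{thebibliography}
\end{document}
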